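\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quantum modularity of the genus 2 signature via residues]{Quantum modularity of the genus 2 signature in TQFT via the Verlinde formula and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the transformation law for the genus 2 signature of $\SU(2)$-TQFT, conjectured by March\'e--Masbaum and first proved by Murakami.
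The argument starts from the description of the signature as a signed count of lattice points.
The Verlinde formula turns this count into a cotangent sum, and the transformation law then says that the residues of one trigonometric function add up to zero.
Neither modular forms nor the trigonometric formula of March\'e--Masbaum are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

The reciprocity law for Dedekind sums is the prototype of quantum modularity in the sense of Zagier~\cite{Zagier}.
The genus 2 signature of $\SU(2)$-TQFT obeys a law of the same kind.
The purpose of this paper is to prove that law by elementary means.

The vector space that $\SU(2)$-TQFT attaches to a surface carries a Hermitian form, whose signature depends on the choice of a root of unity.
Blanchet--Habegger--Masbaum--Vogel~\cite[Remark~4.12]{BHMV} wrote this signature as a sum of signs.
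Deroin--March\'e~\cite{DM} organized these sums into a Frobenius algebra, which March\'e~\cite{Marche} and March\'e--Yoon~\cite{MY} connected with two-bridge knots.

Let $1 \le r < p$ be coprime odd integers and put $x = r/p$.
We write $\sigma_2(x)$ for the signature attached to a closed surface of genus 2 at the root of unity $e^{\pi i x}$.
The standard orthogonal basis is indexed by the set $\Delta_p$ of triples of integers $0 < j,k,l < p$ such that
\[
|j-k| < l < j+k, \qquad j+k+l < 2p, \qquad j+k+l \text{ is odd}.
\]
Adding the signs of the norms of the basis vectors gives
\begin{equation} \label{eq:def}
\sigma_2(x) = \sum_{(j,k,l) \in \Delta_p} \varepsilon_j \varepsilon_k \varepsilon_l,
\qquad
\varepsilon_j \coloneqq (-1)^{\lfloor jx \rfloor};
\end{equation}
see \cite[Equation~(1) and Lemma~2.3]{MM}.
This is our only input from TQFT, and it may be read as the definition of $\sigma_2(x)$.
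Guided by the asymptotics of this sum, March\'e--Masbaum proposed the following law.

\begin{conj}[{March\'e--Masbaum~\cite[Section~1]{MM}}] \label{conj:MM}
The signature satisfies
\[
\sigma_2 \left( \frac{x}{2x+1} \right) - \sigma_2(x) = 2r^2 + 2rp + p^2 - 1.
\]
\end{conj}

The conjecture was settled by Murakami, and we give a new proof of that result.

\begin{thm}[Murakami~\cite{Murakami}] \label{thm:main}
The identity in Conjecture~\ref{conj:MM} holds for all coprime odd integers $1 \le r < p$.
\end{thm}

Our proof has two steps.
In the first, we insert the Verlinde formula for the characteristic function of $\Delta_p$ into \eqref{eq:def}.
The sums over $j$, $k$ and $l$ separate, and each of them produces one cotangent.
The outcome (Proposition~\ref{prop:cot}) is
\begin{equation} \label{eq:cot}
\sigma_2(x) = \frac{2}{p} \sum_{\substack{0 < n < p, \\ n \text{ odd}}} \frac{\cot^3 (\pi n/2p)}{\sin (\pi n x)}.
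\end{equation}
In the second, we add up the residues of
\[
\frac{\cot^3 z}{\cos (pz) \cos ((p+2r)z)}
\]
over one period.
The zeros of the two cosines contribute $\sigma_2(x)$ and $-\sigma_2(x/(2x+1))$, and the origin contributes $2r^2 + 2rp + p^2 - 1$.

Formula \eqref{eq:cot} is not new, and the earlier proof also passes through it.
March\'e--Masbaum~\cite[Theorem~3.1]{MM} expand the three signs in \eqref{eq:def} in finite Fourier series, and reduce the resulting triple sum to a single trigonometric sum by Brion's theorem and a case analysis.
Murakami~\cite[Proposition~7.1]{Murakami} simplifies that sum to \eqref{eq:cot}, and splits it into generalized Dedekind sums attached to Eisenstein series of weights 2 and 4.
The theorem is then deduced from a reciprocity law for twisted $L$-values of modular forms, together with the evaluation of two period polynomials.
Our first step replaces the whole derivation of \eqref{eq:cot}, and our second step replaces the use of modular forms.
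The further results of \cite{Murakami} on general modular forms and on radial limits of Eichler integrals are neither used nor reproved here.

The tools themselves are classical.
Lemma~\ref{lem:Verlinde} is the $\SU(2)$ case of the formula of Verlinde~\cite{Verlinde}, and we include its proof.
The signed permutation in Lemma~\ref{lem:signs} is in the spirit of Gauss's lemma on quadratic residues; in conformal field theory it is the Galois symmetry of the $S$-matrix, see Coste--Gannon~\cite{CG}.
Proving reciprocity laws by residues goes back to Rademacher, see \cite{RG}, and the method is applied to many trigonometric sums by Berndt--Yeap~\cite{BY}.
Closest to our second step are the partial fraction expansions of products of cosecants and cotangents due to Fukuhara~\cite{Fukuhara} and Shibukawa~\cite{Shibukawa}.
What we add is the direct passage from \eqref{eq:def} to \eqref{eq:cot}, and the choice of a function whose residues are exactly the three terms of the conjecture.

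Section~\ref{sec:cot} contains the first step, and Section~\ref{sec:proof} contains the second.

\subsection*{Notations}

\begin{itemize}
\item The coprime odd integers $1 \le r < p$ and the fraction $x = r/p$ are fixed.
\item The symbol $\one_A$ stands for the characteristic function of a set $A$, and $\delta_{m,l}$ for the Kronecker delta.
\end{itemize}

\section{The signature as a cotangent sum} \label{sec:cot}

This section derives \eqref{eq:cot} from two finite trigonometric identities.
Note that $e^{\pi i x}$ is a primitive $2p$-th root of unity.
In particular, $\sin(\pi n x) \ne 0$ for $0 < n < p$.

\begin{lem}[Verlinde formula] \label{lem:Verlinde}
For integers $0 < j,k,l < p$, we have
\[
\one_{\Delta_p}(j,k,l)
=
\frac{2}{p} \sum_{n=1}^{p-1} \frac{\sin(\pi n j x) \sin(\pi n k x) \sin(\pi n l x)}{\sin(\pi n x)}.
\]
\end{lem}

\begin{proof}
Let $M \coloneqq \{ |j-k|+1, |j-k|+3, \dots, j+k-1 \}$.
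Summing the identity $2 \sin \theta \sin (m\theta) = \cos((m-1)\theta) - \cos((m+1)\theta)$ over $m \in M$ gives
\[
\frac{\sin (j\theta) \sin (k\theta)}{\sin \theta} = \sum_{m \in M} \sin (m\theta).
\]
For $0 < m < 2p$, orthogonality of the characters of $\Z/2p\Z$ gives
\begin{align*}
\frac{2}{p} \sum_{n=1}^{p-1} \sin(\pi n m x) \sin(\pi n l x)
&=
\frac{1}{2p} \sum_{n \in \Z/2p\Z} \bigl( \cos(\pi n (m-l) x) - \cos(\pi n (m+l) x) \bigr)
\\
&=
\delta_{m,l} - \delta_{m,2p-l}.
\end{align*}
Taking $\theta = \pi n x$, we find that the right-hand side of the lemma equals $\one_M(l) - \one_M(2p-l)$.

If $j+k+l$ is even, both terms vanish.
If it is odd and less than $2p$, the first term is $\one_{\Delta_p}(j,k,l)$ and the second vanishes.
If it is odd and greater than $2p$, then
\[
|j-k| < 2p-j-k < l < 2p-l < j+k,
\]
so both terms equal $1$.
In every case the difference is $\one_{\Delta_p}(j,k,l)$.
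\end{proof}

\begin{lem} \label{lem:signs}
For an integer $0 < n < p$, we have
\[
\sum_{j=1}^{p-1} \varepsilon_j \sin(\pi n j x)
=
\begin{cases}
\cot (\pi n/2p) & \text{if $n$ is odd}, \\
0 & \text{if $n$ is even}.
\end{cases}
\]
\end{lem}

\begin{proof}
Since $\lfloor jx \rfloor + \lfloor (p-j)x \rfloor = r-1$ is even, we have $\varepsilon_{p-j} = \varepsilon_j$.
For even $n$, the substitution $j \mapsto p-j$ therefore changes the sign of the summand, and the sum vanishes.

For odd $n$, write $jr = p \lfloor jx \rfloor + m$.
Then $\varepsilon_j \sin(\pi n j x) = \sin(\pi n m/p)$, and the remainder $m$ runs once through $1, \dots, p-1$ as $j$ does.
With $z = \pi n/2p$, the sum becomes
\[
\sum_{m=1}^{p-1} \sin (2mz) = \frac{\cos z - \cos((2p-1)z)}{2 \sin z} = \cot z.
\qedhere
\]
\end{proof}

\begin{prop} \label{prop:cot}
Formula \eqref{eq:cot} holds.
\end{prop}

\begin{proof}
Substituting Lemma~\ref{lem:Verlinde} into \eqref{eq:def}, we get
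\[
\sigma_2(x)
=
\frac{2}{p} \sum_{n=1}^{p-1} \frac{1}{\sin(\pi n x)}
\Biggl( \sum_{j=1}^{p-1} \varepsilon_j \sin(\pi n j x) \Biggr)^{3}.
\]
Lemma~\ref{lem:signs} evaluates the inner sum.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

Put $p' \coloneqq p + 2r$, so that $x/(2x+1) = r/p'$.
The integers $1 \le r < p'$ are again odd and coprime, so Proposition~\ref{prop:cot} applies to $r/p'$ as well as to $r/p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The meromorphic function
\[
F(z) \coloneqq \frac{\cot^3 z}{\cos (pz) \cos (p'z)}
\]
has period $\pi$, has only real poles, and tends to $0$ uniformly as $|\Im z| \to \infty$.
It is holomorphic at $z = \pm \pi/2$, where the numerator has a triple zero and the denominator only a double zero.
Integrate $F$ around the rectangle with vertices $\pm \pi/2 \pm iT$ and let $T \to \infty$.
The vertical sides cancel, so the residues of $F$ in the interval $(-\pi/2, \pi/2)$ add up to zero.
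There are three kinds of poles in this interval.

\begin{enumerate}
\item
The zeros of $\cos(pz)$ are $z = \pm \pi n/2p$ with $n$ odd and $0 < n < p$.
At these points $\sin^2(pz) = 1$ and $\cos(p'z) = -\sin(pz) \sin(2rz) \ne 0$.
Hence the pole is simple, with residue
\[
\frac{\cot^3 z}{-p \sin(pz) \cos(p'z)}
= \frac{\cot^3 z}{p \sin(2rz)}
= \frac{1}{p} \, \frac{\cot^3(\pi n/2p)}{\sin(\pi n r/p)}.
\]
By Proposition~\ref{prop:cot}, these residues add up to $\sigma_2(r/p)$.

\item
The zeros of $\cos(p'z)$ are $z = \pm \pi n/2p'$ with $n$ odd and $0 < n < p'$.
This time $\cos(pz) = \sin(p'z) \sin(2rz) \ne 0$, and the residue is
\[
\frac{\cot^3 z}{-p' \sin(p'z) \cos(pz)}
= -\frac{1}{p'} \, \frac{\cot^3(\pi n/2p')}{\sin(\pi n r/p')}.
\]
These residues add up to $-\sigma_2(r/p')$.

\item
At the origin, we have
\[
F(z) = \frac{1}{z^3} \bigl( 1 - z^2 + O(z^4) \bigr)
\left( 1 + \frac{p^2 + (p')^2}{2} z^2 + O(z^4) \right),
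\]
so the residue is $(p^2 + (p')^2)/2 - 1$.
\end{enumerate}

Adding the three contributions, we conclude that
\[
\sigma_2 \left( \frac{r}{p'} \right) - \sigma_2 \left( \frac{r}{p} \right)
= \frac{p^2 + (p+2r)^2}{2} - 1
= 2r^2 + 2rp + p^2 - 1.
\qedhere
\]
\end{proof}

We end with a comparison that is not needed for the theorem.

\begin{rem}
Murakami~\cite[Section~6]{Murakami} works with the generalized Dedekind sums
\[
S_g^{\odd}(x) \coloneqq \frac{1}{p^{g+1}} \sum_{\substack{0 < n < p, \\ n \text{ odd}}} \frac{\cot^{(g)} (\pi n/2p)}{\sin (\pi n x)}
\qquad (g \ge 0 \text{ even}).
\]
Since $\cot'' z = 2 \cot^3 z + 2 \cot z$, formula \eqref{eq:cot} reads $\sigma_2(x) = p^2 S_2^{\odd}(x) - 2 S_0^{\odd}(x)$.
If we replace $\cot^3 z$ by $\cot^{(g)} z$ in $F$, one more pole appears in each period.
It lies at $z = \pi/2$, is simple, and has residue $\tan^{(g+1)}(0)/(pp')$.
After shifting the rectangle slightly to the right, the same computation gives
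\[
(p')^{g} S_g^{\odd} \left( \frac{r}{p'} \right) - p^g S_g^{\odd} \left( \frac{r}{p} \right)
=
\frac{1}{2} \left. \frac{d^g}{dz^g} \frac{1}{\cos(pz) \cos(p'z)} \right|_{z=0}
+ \frac{\tan^{(g+1)}(0)}{2pp'}.
\]
The cases $g = 0$ and $g = 2$ are the two transformation formulas from which \cite{Murakami} deduces Theorem~\ref{thm:main}.
Their non-polynomial terms cancel in $\sigma_2$ because $\cot^3 z$ has a triple zero at $\pi/2$.
\end{rem}

\end{document}
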